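\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T5,T1]{fontenc}
\usepackage{amssymb,url}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Del}[1]{\ensuremath{\textsc{Del}_{#1}}}
\newcommand{\LD}[1]{\ensuremath{\textsc{LinkDel}(\mathrm{#1})}}
\newcommand{\Nguyen}{{\fontencoding{T5}\selectfont Nguy\~{\^e}n}}
\newcommand{\Wone}{\ensuremath{\mathsf{W}[1]}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title[Unique perfect matchings and vertex deletion]{Unique perfect matchings and vertex deletion to acyclic edge-colored graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gutin, Jones, Sheng, Wahlström and Yeo (2017) defined five nested types of acyclicity for edge-colored graphs. They asked whether deleting $k$ vertices to reach the strongest type is fixed-parameter tractable; this problem contains both Directed Feedback Vertex Set and Odd Cycle Transversal. We show that the answer is yes, even with vertex weights and any number of colors.

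We also classify the weighted problem on 2-edge-colored graphs for the other types: it is fixed-parameter tractable for type~3 and \Wone-hard for types~1 and~2, while type~4 was known to be hard already for $k=0$. The proofs read acyclicity as uniqueness of a perfect matching, as \Nguyen{} did for proof nets, and the algorithms end with a call to a theorem of Kim, Kratsch, Pilipczuk and Wahlström on Boolean formulas.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Algorithmics of acyclicity in edge-colored graphs}

A walk in an edge-colored graph is \emph{properly colored} when consecutive edges have different colors. Such walks generalize those of both undirected and directed graphs. In those two settings there is only one reasonable meaning of ``acyclic''. With colors there are several: a graph may have a properly colored closed walk but no properly colored cycle. Gutin, Jones, Sheng, Wahlström and Yeo~\cite{GJSWY} organized the possibilities into five increasingly strong \emph{types}, recalled in Section~\ref{sec:types}. Each type comes with a deletion problem.

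\begin{prob}[\Del{i}]
Given an edge-colored graph $G$, positive integer weights $w$ on its vertices, and integers $k,W$, find a set $S$ of vertices with $|S|\le k$ and $w(S)\le W$ such that $G-S$ is acyclic of type~$i$, or report that none exists.
\end{prob}

The parameter is always $k$. The \emph{unweighted} problem is the case $w=1$, $W=k$.

The open problem that closes their paper~\cite[Section~4]{GJSWY} is whether unweighted \Del5 on 2-edge-colored graphs is fixed-parameter tractable (FPT). They show that it generalizes two of the best-known problems of parameterized complexity, Directed Feedback Vertex Set and Odd Cycle Transversal, which are FPT by~\cite{CLLOR} and~\cite{RSV} respectively. To our knowledge the question has remained unanswered.

\subsection{Edge colorings vs perfect matchings}

Our formulation in terms of matchings parallels that of \Nguyen~\cite{Nguyen}, who built on work of Retoré~\cite{Retore}. He showed that correctness of proof nets for multiplicative linear logic with Mix is the same algorithmic problem as uniqueness of a perfect matching. Under this correspondence, a derivation becomes a way of dismantling the matched graph, called a \emph{sequentialization}. That properly colored cycles belong to the same family of questions goes back to Szeider~\cite{Szeider}.

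These works are about recognizing acyclic objects. We use a similar correspondence to describe repairing cyclic ones. Replace each vertex of a 2-edge-colored graph by a matching edge, with one end for each color. Deleting a vertex then means deleting a matching edge together with its ends, and the types translate as follows.

\begin{center}
\begin{tabular}{clc}
type & property of the matched graph & weighted deletion\\\hline
1 & unique perfect matching & \Wone-hard\\
3 & unique \emph{fractional} perfect matching & FPT\\
5 & \emph{bipartite}, with a unique perfect matching & FPT
\end{tabular}
\end{center}

The last row explains the difficulty of the open problem. Once a bipartition is known, the matched graph is a digraph in disguise. So running~\cite{RSV} and then~\cite{CLLOR} gives an unweighted solution of size $2k$ whenever one of size $k$ exists. But in an optimal solution the same vertices must serve both purposes, and the directions of the arcs depend on which vertices are deleted.

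\subsection{Contributions}

\begin{thm}\label{thm:main}
Let $N$ be the size of the input.
\begin{enumerate}
\item \Del5 can be solved in time $2^{\poly(k)}N^{O(1)}$, for any number of colors.
\item \Del3 can be solved within the same bound on 2-edge-colored graphs.
\item \Del1 and \Del2 are \Wone-hard on 2-edge-colored graphs, even with polynomially bounded weights.
\end{enumerate}
\end{thm}

Part (1) answers the question of Gutin et al. Since recognizing type~4 is $\mathsf{NP}$-complete with two colors~\cite{GJSWY}, the theorem completes the classification of the five weighted problems on 2-edge-colored graphs. The hardness proof needs weights, and we do not settle unweighted \Del1 and \Del2.

\subsubsection{Tractability}
For types 3 and 5, a sequentialization never has to branch, so it can be recorded by one number per vertex (Section~\ref{sec:dictionary}). Given a solution of size $k+1$, these numbers can be rounded to $O(k)$ levels. We then express the levels in a Boolean formula which satisfies the hypothesis of a theorem of Kim, Kratsch, Pilipczuk and Wahlström~\cite{KKPW3} (Section~\ref{sec:fpt}). That theorem, proved by flow-augmentation~\cite{KKPW1}, does the algorithmic work.

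Guessing an order on an old solution is the idea of~\cite{CLLOR}. Combining such a guess with flow-augmentation has been done for feedback set problems and order constraints~\cite{KKPW1,KMPSW,OPW}. What we add is an encoding that finds the orientation and the bipartition together with the order, while staying inside the tractable class of formulas.

\subsubsection{Hardness}
For type~1, a sequentialization may split the graph at a bridge. In Section~\ref{sec:hard} we use one such bridge to run two independent cut problems on the same digraph. As a consequence, finding a light forcing set of $k$ edges for a perfect matching is \Wone-hard in general graphs. It is FPT in Birkhoff--von Neumann graphs, a class which includes the bipartite ones (Corollary~\ref{cor:bvn}).

\section{Preliminaries}

\subsection{Terminology}

Graphs are finite and simple. Paths and cycles repeat no vertex, and trails repeat no edge.

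A \emph{matched graph} $(H,M)$ is a graph $H$ with a perfect matching $M$. We call the edges of $M$ \emph{links} and the other edges \emph{plain}. The vertex matched to $x$ is written $\bar x$. For $S\subseteq M$, we write $V(S)$ for the set of ends of the links in $S$, and $H-S$ for the matched graph $(H-V(S),M\setminus S)$.

By Berge's lemma, $M$ is the only perfect matching of $H$ if and only if no cycle alternates between links and plain edges. A \emph{fractional perfect matching} is a nonnegative weighting of the edges with total $1$ at every vertex.

\subsection{The five types of acyclicity}\label{sec:types}

\begin{defi}[\cite{GJSWY}]
Let $v_1,\dots,v_n$ be an ordering of the vertices of an edge-colored graph $G$. An edge $v_iv_j$ with $i<j$ is \emph{forward} at $v_i$ and \emph{backward} at $v_j$. The ordering is of the following type if, for every $i$:
\begin{enumerate}
\item the edges from $v_i$ to any one component of $G[v_{i+1},\dots,v_n]$ have a single color;
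\item the forward edges at $v_i$ that are not bridges of $G[v_i,\dots,v_n]$ have a single color;
\item the forward edges at $v_i$ have a single color;
\item the forward edges at $v_i$ have a single color, and so do the backward edges;
\item as in (4), and no forward edge at $v_i$ has the color of a backward edge.
\end{enumerate}
The graph is \emph{acyclic of type $j$} if it has an ordering of type $j$.
\end{defi}

\begin{thm}[{\cite[Section~2]{GJSWY}}, after Yeo~\cite{Yeo} for type~1]\label{thm:types}
An edge-colored graph is acyclic of type~1 if and only if it has no properly colored cycle. It is acyclic of type~2 if and only if it has no properly colored closed trail.
\end{thm}

\subsection{Almost satisfiable Boolean formulas}

A Boolean constraint is \emph{bijunctive} if it is a conjunction of clauses with at most two literals. Its \emph{Gaifman graph} has the variables of the constraint as vertices. Two variables are adjacent when one of their four pairs of values occurs in no satisfying assignment of the constraint. A graph is \emph{$2K_2$-free} if, for any two disjoint edges, some edge joins an end of the first to an end of the second.

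\begin{thm}[Kim, Kratsch, Pilipczuk and Wahlström~\cite{KKPW3}]\label{thm:kkpw}
Suppose we are given integers $k,W$ and a list of Boolean constraints with positive integer weights. Suppose that each constraint is bijunctive, has at most $b$ variables, and has a $2K_2$-free Gaifman graph. Then in time $2^{\poly(k,b)}N^{O(1)}$ one can find an assignment violating at most $k$ constraints, of total weight at most $W$, or report that none exists.\footnote{The algorithm is presented in~\cite{KKPW3} with one-sided error. Its random steps, flow-augmentation and color coding, have deterministic counterparts; see~\cite{KKPW1}. Everything that we add to it is deterministic.}
\end{thm}

A constraint can be made \emph{hard}, that is, mandatory, by listing it $k+1$ times. The other constraints are \emph{soft}. A single clause with at most two literals always satisfies the hypothesis of the theorem.

\section{A dictionary through mutual translations}\label{sec:dictionary}

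\subsection{Peelings and potentials}

We shall consider three properties of a matched graph $(H,M)$:
\begin{itemize}
\item[(U)] $M$ is the only perfect matching of $H$;
\item[(F)] $M$ is the only fractional perfect matching of $H$;
\item[(B)] $H$ is bipartite and $M$ is its only perfect matching.
\end{itemize}
Each is preserved by deleting links. For each of them, say P, we get a problem.

\begin{prob}[\LD{P}]
Given a matched graph $(H,M)$, positive integer weights $w$ on $M$, and integers $k,W$, find $S\subseteq M$ with $|S|\le k$ and $w(S)\le W$ such that $H-S$ has property P, or report that none exists.
\end{prob}

By Kotzig's theorem~\cite{Kotzig}, a nonempty matched graph with property (U) has a link which is a bridge. Removing this link and continuing on both sides produces a sequentialization~\cite{Retore,Nguyen}. The next definition describes the sequentializations in which one of the two sides is always empty.

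\begin{defi}
A \emph{peeling} of $(H,M)$ is an ordering $x_1\bar x_1,\dots,x_m\bar x_m$ of the links, with a chosen end $x_i$ for each, such that $\bar x_i$ has no neighbor in a later link. It is \emph{strict} if, in addition, $x_i$ has no neighbor in an earlier link.

A \emph{potential} is a map $\pi\colon V(H)\to\mathbb Z$ such that $\pi(\bar x)=-\pi(x)$ for all $x$, and $\pi(x)+\pi(y)>0$ for every plain edge $xy$.
\end{defi}

The following two lemmas are elementary. They are close to known descriptions of acyclic skew-symmetric graphs (see~\cite{Babenko}).

\begin{lem}\label{lem:F}
A matched graph has property \textup{(F)} if and only if it has a peeling, and if and only if it has a potential.
\end{lem}

\begin{proof}
Given a peeling, set
\begin{equation}\label{eq:pot}
\pi(x_i)=m+1-i,\qquad \pi(\bar x_i)=-(m+1-i).
\end{equation}
A plain edge between the $i$-th and $j$-th links, with $i<j$, has $x_i$ as an end. The sum of $\pi$ over its ends is therefore at least $j-i>0$, so $\pi$ is a potential.

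Given a potential $\pi$ and a fractional perfect matching $f$, we have
\[\sum_{xy\in E(H)}f(xy)\,(\pi(x)+\pi(y))=\sum_{x\in V(H)}\pi(x)=0 .\]
Hence $f$ vanishes on plain edges, and (F) holds.

Finally, assume (F) with $H$ nonempty. Suppose that every vertex has a plain edge. Following plain edges and links in turn, we eventually trace a closed alternating walk. Add $\varepsilon$ to a plain edge, and subtract $\varepsilon$ from a link, each time this walk traverses it. For small $\varepsilon>0$, this turns $M$ into a second fractional perfect matching, a contradiction. So some vertex has no plain edge. Call it $\bar x_1$, and append a peeling of the rest of the graph, which exists by induction.
\end{proof}

\begin{lem}\label{lem:B}
A matched graph has property \textup{(B)} if and only if it has a strict peeling. In particular, $\textup{(B)}\Rightarrow\textup{(F)}\Rightarrow\textup{(U)}$.
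\end{lem}

\begin{proof}
In a strict peeling, every plain edge has the form $x_i\bar x_j$ with $i<j$. So $H$ is bipartite, and $M$ is unique by Lemma~\ref{lem:F}.

Conversely, assume (B) and let $X$ be one side of a bipartition. Draw an arc from the link $x\bar x$ to the link $y\bar y$, where $x,y\in X$, whenever $x\bar y$ is a plain edge. A directed cycle would give an alternating cycle. So this digraph has a topological order, which is a strict peeling with chosen ends in $X$.
\end{proof}

\begin{rem}
Both implications are proper. A triangle with a pendant edge has (F) but not (B). Two disjoint triangles joined by an edge have (U) but not (F).
\end{rem}

\subsection{From edge-colored graphs to matched graphs}

Let $G$ be an edge-colored graph in which every vertex sees at most two colors. Give each vertex $v$ a set $\{c,d\}$ of exactly two colors, containing those that it sees. The matched graph $L(G)$ has a link $v^cv^d$ for each vertex $v$, and a plain edge $u^cv^c$ for each edge $uv$ of color $c$.

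\begin{prop}\label{prop:dict}
The graph $G$ is acyclic of type 1, 3 or 5 if and only if $L(G)$ has property \textup{(U)}, \textup{(F)} or \textup{(B)}, respectively.
\end{prop}

\begin{proof}
The properly colored cycles of $G$ correspond to the alternating cycles of $L(G)$. With Theorem~\ref{thm:types}, this settles type~1.

Given an ordering of type~3, choose for each vertex $v$ the end $v^c$, where $c$ is the color of the forward edges at $v$. If there are none, choose an end that carries no backward edge if there is one, and either end otherwise. The result is a peeling, and it is strict if the ordering is of type~5.

Conversely, in a peeling all the forward edges at $v$ use the chosen end of its link, so they have one color. In a strict peeling the backward edges use the other end, so they have the other color. Lemmas~\ref{lem:F} and~\ref{lem:B} conclude the proof.
\end{proof}

Deleting $v$ from $G$ amounts to deleting its link from $L(G)$. So on such graphs, \Del3 reduces to \LD{F} and \Del5 reduces to \LD{B}, with the same $k$ and $W$.

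\subsection{From matched graphs to edge-colored graphs}

\begin{prop}\label{prop:back}
\LD{U} reduces to both \Del1 and \Del2 on 2-edge-colored graphs, with the same $k$ and $W$.
\end{prop}

\begin{proof}
Color the links red and the plain edges blue, and give both ends of each link the weight of that link. A properly colored closed trail uses the only red edge at $x$ whenever it visits $x$, so it repeats no vertex. Hence properly colored closed trails, properly colored cycles and alternating cycles are all the same.

An alternating cycle contains either both ends of a link or neither. So a set of vertices meets all alternating cycles if and only if the set of links incident to it does. This set of links is no larger and no heavier. Conversely, a set of links can be replaced by one end of each. Theorem~\ref{thm:types} concludes the proof.
\end{proof}

\section{Tractability through rounded potentials}\label{sec:fpt}

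\begin{thm}\label{thm:fpt}
\LD{F} and \LD{B} can be solved in time $2^{\poly(k)}N^{O(1)}$.
\end{thm}

We first suppose that we know a set $T$ of $t$ links such that $H-T$ has property (F), and we look for a solution $S$ disjoint from $T$.

\subsection{Levels}

Let $\Lambda=\{\pm1,\pm3,\dots,\pm(2t+1)\}$. A \emph{pattern} is a bijection $\tau\colon V(T)\to\{\pm2,\pm4,\dots,\pm2t\}$ with $\tau(\bar x)=-\tau(x)$. There are $2^t\,t!$ patterns.

\begin{defi}
Let $S\subseteq M\setminus T$. A \emph{leveling} of $H-S$ for $\tau$ is a map $\ell$ on the vertices of $H-S$ such that:
\begin{itemize}
\item $\ell$ agrees with $\tau$ on $V(T)$ and takes values in $\Lambda$ elsewhere;
\item $\ell(\bar x)=-\ell(x)$ for all $x$;
\item $\ell(x)+\ell(y)\ge0$ for every plain edge $xy$ of $H-S$.
\end{itemize}
It is \emph{split} if no plain edge of $H-S$ has two ends of positive level.
\end{defi}

\begin{lem}\label{lem:levels}
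The matched graph $H-S$ has property \textup{(F)} if and only if it has a leveling for some pattern. It has property \textup{(B)} if and only if it has a split leveling for some pattern.
\end{lem}

\begin{proof}
Take a peeling of $H-S$, strict in case (B), and let $\pi$ be its potential~\eqref{eq:pot}. Distinct links have distinct nonzero values of $|\pi|$. For a vertex $x$, let $j(x)$ be the number of links of $T$ on which $|\pi|$ is smaller than $|\pi(x)|$. Give $\ell(x)$ the sign of $\pi(x)$, and set
\[
|\ell(x)|=\begin{cases}2j(x)+2&\text{if }x\in V(T),\\ 2j(x)+1&\text{otherwise.}\end{cases}
\]
Then $\ell(\bar x)=-\ell(x)$, the restriction of $\ell$ to $V(T)$ is a pattern, and $\ell(x)$ is a nondecreasing function of $\pi(x)$. For a plain edge $xy$ we have $\pi(x)>\pi(\bar y)$, hence $\ell(x)\ge\ell(\bar y)=-\ell(y)$. So $\ell$ is a leveling. If the peeling is strict, every plain edge has a negative end, and $\ell$ is split.

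Conversely, let $\ell$ be a leveling. Let $\pi_0$ be a potential of $H-T$, extended by $0$ on $V(T)$, and fix an integer $C>2\max|\pi_0|$. We claim that $\pi=C\ell+\pi_0$ is a potential of $H-S$. Clearly $\pi(\bar x)=-\pi(x)$. Consider a plain edge $xy$.
\begin{itemize}
\item If $\ell(x)+\ell(y)\ge1$, then $\pi(x)+\pi(y)>0$ by the choice of $C$.
\item If $\ell(x)+\ell(y)=0$, then neither end is in $V(T)$. Indeed, the only vertex whose level is opposite to that of $z\in V(T)$ is $\bar z$. So $xy$ is a plain edge of $H-T$, and $\pi(x)+\pi(y)=\pi_0(x)+\pi_0(y)>0$.
\end{itemize}
Thus $H-S$ has property (F). No plain edge has two negative ends. So if $\ell$ is split, the signs of $\ell$ form a bipartition, and $H-S$ has property (B).
\end{proof}

\subsection{A Boolean encoding}

Fix a pattern $\tau$. We discard it if some plain edge inside $V(T)$ has $\tau(x)+\tau(y)<0$, or, in case (B), if some such edge has two positive ends. Otherwise we build a formula $\Phi_\tau$.

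For each $x\notin V(T)$ and $\lambda\in\Lambda$ there is a variable $[x\ge\lambda]$. In case (B) there is also a variable $s_x$. The hard clauses come from the plain edges:
\begin{enumerate}
\item[(H1)] $[x\ge\lambda+2]\vee[y\ge-\lambda]$, for each plain edge $xy$ with $x,y\notin V(T)$ and each $\lambda\in\Lambda\setminus\{2t+1\}$;
\item[(H2)] $[x\ge1-\tau(z)]$, for each plain edge $xz$ with $x\notin V(T)$ and $z\in V(T)$;
\item[(H3)] in case (B) only: $\neg s_x\vee\neg s_y$ for each edge as in (H1), and $\neg s_x$ for each edge as in (H2) with $\tau(z)>0$.
\end{enumerate}
Each link $e=x\bar x$ outside $T$ gives a single soft constraint $R_e$, of weight $w(e)$. It is the conjunction of:
\begin{enumerate}
\item[(S1)] $\neg[x\ge\lambda]\vee\neg[\bar x\ge\mu]$, for all $\lambda,\mu\in\Lambda$ with $\lambda+\mu>0$;
\item[(S2)] in case (B) only: $s_x\vee s_{\bar x}$ and $\neg s_x\vee\neg s_{\bar x}$, together with $[x\ge\lambda]\to s_x$ and $[\bar x\ge\lambda]\to s_{\bar x}$ for all positive $\lambda\in\Lambda$.
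\end{enumerate}

\begin{lem}\label{lem:encoding}
Let $S\subseteq M\setminus T$. Then $H-S$ has a leveling for $\tau$, split in case \textup{(B)}, if and only if some assignment satisfies all the hard clauses and all the constraints $R_e$ with $e\notin S$.
\end{lem}

\begin{proof}
Let $\ell$ be such a leveling. For $x\notin V(S\cup T)$, make $[x\ge\lambda]$ true exactly when $\ell(x)\ge\lambda$, and make $s_x$ true exactly when $\ell(x)>0$. For $x\in V(S)$, make every $[x\ge\lambda]$ true and make $s_x$ false.

Every hard clause that mentions a vertex of $V(S)$ is then satisfied. Among the remaining hard clauses, (H1) holds because $\ell(x)\le\lambda$ implies $\ell(y)\ge-\lambda$. Clause (H2) holds because $\ell(x)\ge-\tau(z)$, where $\ell(x)$ is odd and $\tau(z)$ is even. Clause (H3) holds because $\ell$ is split. For $e\notin S$, the constraint $R_e$ follows from $\ell(\bar x)=-\ell(x)\neq0$.

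Conversely, take an assignment as in the statement. For $x\notin V(T)$, let $m(x)$ be the largest $\lambda$ for which $[x\ge\lambda]$ is true, or $-(2t+1)$ if there is none. We record three inequalities.
\begin{itemize}
\item For an edge as in (H1), $m(x)+m(y)\ge0$. This is clear if $m(x)=2t+1$. Otherwise apply (H1) with $\lambda=m(x)$: its first literal is false, so $m(y)\ge-m(x)$.
\item For an edge as in (H2), $m(x)+\tau(z)>0$.
\item For a link $x\bar x\notin S\cup T$, $m(x)+m(\bar x)\le0$. If the sum were positive, both terms would exceed $-(2t+1)$. Then $[x\ge m(x)]$ and $[\bar x\ge m(\bar x)]$ would both be true, contrary to (S1).
\end{itemize}
For each link outside $S\cup T$, name its ends $x$ and $\bar x$. In case (B), do this so that $s_x$ is true and $s_{\bar x}$ is false. Put $\ell(\bar x)=m(\bar x)$ and $\ell(x)=-m(\bar x)$, and let $\ell=\tau$ on $V(T)$.

By the third inequality, $\ell\ge m$ outside $V(S\cup T)$. By the first two, and because $\tau$ was not discarded, $\ell$ is a leveling. In case (B), the falsity of $s_{\bar x}$ and (S2) give $m(\bar x)<0$. So a vertex $y\notin V(S\cup T)$ has positive level exactly when $s_y$ is true. By (H3), $\ell$ is split.
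\end{proof}

\begin{lem}\label{lem:2K2}
The constraint $R_e$ is bijunctive, has at most $4t+6$ variables, and has a $2K_2$-free Gaifman graph.
\end{lem}

\begin{proof}
The first two assertions are immediate. Call $[x\ge\lambda]$ and $[\bar x\ge\lambda]$ \emph{level variables}, and call them \emph{positive} if $\lambda>0$.

If an assignment of the level variables satisfies (S1), then its true positive variables all belong to the same end of $e$. So in case (B) it extends to an assignment satisfying (S2). The clauses (S1) contain only negative literals. It follows that, in both cases, the edges of the Gaifman graph between level variables are exactly the pairs
\[\{[x\ge\lambda],[\bar x\ge\mu]\}\quad\text{with }\lambda+\mu>0 .\]
Take two disjoint edges of this kind, with indices $(\lambda,\mu)$ and $(\lambda',\mu')$, where $\lambda\ge\lambda'$. Then $\lambda+\mu'>0$, so a third edge joins them. This finishes case (F).

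In case (B), making a positive variable true determines both $s_x$ and $s_{\bar x}$. So these two variables are adjacent to every positive variable, and they are also adjacent to each other. Consider two disjoint edges, the first containing $s_x$ (the case of $s_{\bar x}$ is symmetric). Either the second contains $s_{\bar x}$, or it joins two level variables, at least one of which is positive. In both cases it has an end adjacent to $s_x$.
\end{proof}

\begin{rem}
Two features of the encoding matter. First, $R_e$ does not say that $[x\ge\lambda+2]$ implies $[x\ge\lambda]$. For $t\ge1$, imposing this at both ends of $e$ would create an induced $2K_2$ on the lowest levels. Second, the bipartition is checked on the variables $s_x$ and not on the levels. An end of a deleted link may have neighbors of both signs, and it must be able to look positive to (H1) while looking negative to (H3).
\end{rem}

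\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Let P be (F) or (B). We first describe a subroutine which solves \LD{P} when it is given a set $T^*$ of at most $k+1$ links such that $H-T^*$ has property P.

Try every $T_0\subseteq T^*$ with $|T_0|\le k$ and $w(T_0)\le W$ as the intersection of the solution with $T^*$. Delete $T_0$, lower $k$ and $W$ accordingly, and put $T=T^*\setminus T_0$. Deleting $T$ from what is left gives a matched graph with property (F), by Lemma~\ref{lem:B}. For each pattern $\tau$ that is not discarded, apply Theorem~\ref{thm:kkpw} to $\Phi_\tau$, as Lemma~\ref{lem:2K2} permits.

By Lemmas~\ref{lem:levels} and~\ref{lem:encoding}, a solution exists if and only if one of these calls succeeds. In that case, $T_0$ together with the links whose constraints are violated is a solution. There are $2^{O(k\log k)}$ calls, each with $b=O(k)$, so the subroutine takes time $2^{\poly(k)}N^{O(1)}$.

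We obtain $T^*$ by iterative compression~\cite{RSV}. Let $H_i$ be the matched graph induced by the first $i$ links. Suppose that deleting a set of at most $k$ links gives $H_i$ property P. Adding the next link to this set gives a valid $T^*$ for $H_{i+1}$. Run the subroutine on $H_{i+1}$ with unit weights and $W=k$. If it fails, the original instance has no solution, since P is preserved by deleting links. Otherwise continue. After the last link, run the subroutine once more with the true weights.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
Part (2) follows from Proposition~\ref{prop:dict} and Theorem~\ref{thm:fpt}. So does part (1) when each vertex sees at most two colors.

Suppose instead that a vertex $v$ has three edges $vu_1,vu_2,vu_3$ of distinct colors. In an ordering of type~5 every vertex sees at most two colors, so each solution contains one of $v,u_1,u_2,u_3$. Branch on which one, delete it and lower the budgets. This produces at most $4^k$ instances of the previous kind.
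\end{proof}

A solution of \LD{U} is known as a \emph{forcing set} of $M$. A graph is \emph{Birkhoff--von Neumann} if it has no two disjoint odd cycles whose deletion leaves a graph with a perfect matching. Balas~\cite{Balas} proved that in such a graph, every fractional perfect matching is a convex combination of perfect matchings.

\begin{cor}\label{cor:bvn}
\LD{U} is FPT on Birkhoff--von Neumann graphs.
\end{cor}

\begin{proof}
If $H$ is Birkhoff--von Neumann then so is $H-S$, because $S$ extends any perfect matching of a subgraph of $H-S$ to $V(S)$. By Balas's theorem, (U) and (F) are then equivalent for $H-S$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:fpt} also covers the deletion of plain edges. Replace each plain edge $xy$ by a path $x,a,\bar a,y$ whose middle edge is a new link. This preserves bipartiteness, and it induces a bijection between the fractional perfect matchings of the two graphs. Deleting the new link has the effect of deleting $xy$.
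\end{rem}

\section{Hardness through a single bridge}\label{sec:hard}

\begin{thm}\label{thm:hard}
\LD{U} is \Wone-hard. This holds even when the weights are polynomially bounded and the deletion of one known link leaves a matched graph with property \textup{(B)}.
\end{thm}

With Proposition~\ref{prop:back}, this proves Theorem~\ref{thm:main}(3).

\subsection{From two cut problems to alternating cycles}

Let $D$ be an acyclic digraph with two sources $s,s'$ and two sinks $t,t'$, no two of which are adjacent. Its other vertices are called \emph{inner}. A \emph{double cut} is a set of inner vertices that meets every directed path from $s$ to $t$ and every directed path from $s'$ to $t'$.

We build a matched graph $H_D$. Each inner vertex $v$ gives a link $v^-v^+$, and each arc $uv$ between inner vertices gives a plain edge $u^+v^-$. There is one more link $z\bar z$, whose ends have the following plain edges:
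\begin{itemize}
\item $z$ is joined to $v^-$ for each arc $sv$, and to $u^+$ for each arc $ut'$;
\item $\bar z$ is joined to $v^-$ for each arc $s'v$, and to $u^+$ for each arc $ut$.
\end{itemize}
Gutin et al.\ use a link in both directions in a similar way, in their hardness proof for packing properly colored paths~\cite[Section~3]{GJSWY}.

\begin{lem}\label{lem:bridge}
A set of inner vertices is a double cut of $D$ if and only if deleting the corresponding links from $H_D$ gives property \textup{(U)}.
\end{lem}

\begin{proof}
Without $z\bar z$, the matched graph has a strict peeling, given by a topological order of $D$. So every alternating cycle consists of $z\bar z$ and an alternating path from $z$ to $\bar z$.

If this path begins with an edge $zv^-$, it traverses every link from its $-$ end to its $+$ end, and it finishes with an edge $u^+\bar z$. It thus follows a directed path from $s$ to $t$. If it begins with an edge $zu^+$, it follows a directed path from $s'$ to $t'$ backwards. Conversely, every directed path of either kind gives an alternating cycle.
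\end{proof}

\begin{rem}
Paths from $s$ to $t'$ and from $s'$ to $t$ are harmless: they close into odd cycles through $z$ and through $\bar z$ respectively. Closing both with two separate links would create cycles that combine them. It is the sharing of one link that keeps the two cut problems independent.
\end{rem}

\subsection{Weighted double cuts in acyclic digraphs}

Hatzel et al.~\cite{Hatzel} proved that weighted Directed Multicut is \Wone-hard for two terminal pairs, adapting a grid construction of Pilipczuk and Wahlström~\cite{PW}. We need the digraph to be acyclic, so we give a complete proof in the same style.

\begin{lem}\label{lem:cut}
It is \Wone-hard, for the parameter $k$, to decide whether an acyclic digraph with polynomially bounded positive vertex weights has a double cut of size at most $k$ and weight at most $W$.
\end{lem}

\begin{proof}
We reduce from the problem of finding a clique of size $\kappa$ in a graph $F$ on $[n]=\{1,\dots,n\}$.

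\emph{Construction.} For each $i\in[\kappa]$, the digraph $D$ contains the paths
\[
s\to p^i_n\to\dots\to p^i_0\to t,\qquad s\to q^i_{n+1}\to\dots\to q^i_1\to t .
\]
It also contains two paths of the same form from $s'$ to $t'$, whose vertices are written $\hat p^{\,i}_b$ and $\hat q^{\,i}_b$.

For each $(i,j)\in[\kappa]^2$ there is a grid with cells $g^{ij}_{a,b}$, where $a,b\in[n]$ are the row and the column. Its arcs go from $(a,b)$ to $(a+1,b)$ and to $(a,b+1)$. The grid is attached by the arcs
\[
p^i_a\to g^{ij}_{a,1},\qquad g^{ij}_{a,n}\to q^i_a,\qquad \hat p^{\,j}_b\to g^{ij}_{1,b},\qquad g^{ij}_{n,b}\to\hat q^{\,j}_b\qquad(a,b\in[n]).
\]
The digraph is acyclic. Put
\[C=\kappa^2+1,\qquad k=4\kappa+\kappa^2,\qquad W=2\kappa C(n+1)+\kappa^2 .\]
For $a\in[n]$, the vertices $p^i_{a-1}$ and $\hat p^{\,i}_{a-1}$ have weight $Ca$, and the vertices $q^i_{a+1}$ and $\hat q^{\,i}_{a+1}$ have weight $C(n+1-a)$. The cell $g^{ij}_{a,b}$ has weight $1$ if $i=j$ and $a=b$, or if $i\ne j$ and $ab\in E(F)$. All other inner vertices have weight $W+1$.

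\emph{From a clique to a cut.} Let $a_1,\dots,a_\kappa$ be a clique. Delete $p^i_{a_i-1}$, $q^i_{a_i+1}$, $\hat p^{\,i}_{a_i-1}$ and $\hat q^{\,i}_{a_i+1}$ for each $i$, and delete $g^{ij}_{a_i,a_j}$ for each $(i,j)$. These are $k$ vertices of total weight $W$.

Consider a path from $s$ to $t$ that avoids them. It cannot start with $q^i_{n+1}$, since it would then meet $q^i_{a_i+1}$. So it starts along some $p^i$, and it must enter a grid $(i,j)$ in a row $a\ge a_i$. As $t$ is not reachable from $\hat q^{\,j}$, it leaves this grid for some $q^i_c$, and $c\le a_i$. The row index never decreases inside a grid. So the path runs along the whole of row $a_i$ and meets the deleted cell, a contradiction. Paths from $s'$ to $t'$ are excluded in the same way, using columns.

\emph{From a cut to a clique.} Let $S$ be a double cut with $|S|\le k$ and $w(S)\le W$. It meets each of the $4\kappa$ paths above. Let $a_i\in[n]$ be maximal with $p^i_{a_i-1}\in S$, and let $c_i\in[n]$ be minimal with $q^i_{c_i+1}\in S$. Define $b_j$ and $d_j$ in the same way from $\hat p^{\,j}$ and $\hat q^{\,j}$.

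These $4\kappa$ vertices have total weight $C\bigl(2\kappa(n+1)+\Delta\bigr)$, where
\[\Delta=\sum_i(a_i-c_i)+\sum_j(b_j-d_j).\]
Since $C>\kappa^2$, the weight bound forces $\Delta\le0$. Put $r_i=\max(0,c_i-a_i+1)$ and $\hat r_j=\max(0,d_j-b_j+1)$. Then $\sum_i r_i+\sum_j\hat r_j\ge2\kappa$.

For $a_i\le a\le c_i$, row $a$ of the grid $(i,j)$ extends to a path from $s$ to $t$ which avoids $S$ outside that row. So $S$ meets $r_i$ distinct rows of this grid. Likewise it meets $\hat r_j$ distinct columns. At most $\kappa^2$ vertices of $S$ are cells, hence
\[
\kappa^2\ \ge\ \sum_{i,j}\max(r_i,\hat r_j)\ \ge\ \sum_{i,j}\frac{r_i+\hat r_j}{2}\ =\ \frac\kappa2\Bigl(\sum_i r_i+\sum_j\hat r_j\Bigr)\ \ge\ \kappa^2 .
\]
Equality holds throughout. So $r_i=\hat r_j=1$ for all $i,j$, and each grid contains exactly one cell of $S$. In the grid $(i,j)$, this cell must lie in row $a_i$ and in column $b_j$, and it must have weight $1$. Taking $i=j$ gives $a_i=b_i$. Taking $i\neq j$ then gives $a_ia_j\in E(F)$.
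\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take $D$ from Lemma~\ref{lem:cut}. In $H_D$, give each link $v^-v^+$ the weight of $v$, and give $z\bar z$ the weight $W+1$. By Lemma~\ref{lem:bridge}, the solutions are the double cuts that respect both budgets. Deleting $z\bar z$ leaves a matched graph with property (B).
\end{proof}

\begin{rem}
The theorem can be carried back to linear logic. \Nguyen's \emph{proofification}~\cite[Section~3.2]{Nguyen} turns $(H,M)$ into a proof structure with one terminal tensor for each edge of $M$, and its switching cycles correspond to the alternating cycles of $H$. Changing such a tensor into a par destroys exactly the switching cycles through it. It is therefore \Wone-hard to decide whether a weighted proof structure can be made correct for MLL+Mix by changing at most $k$ tensors, of total weight at most $W$, into pars.
\end{rem}

\section{Conclusion}

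We have shown that vertex deletion to acyclicity of type~5 is fixed-parameter tractable, answering the question of Gutin et al., and we have classified the weighted problem on 2-edge-colored graphs for all five types. In the language of matchings, the line between types~1 and~3 is drawn by the shape of sequentializations. Those that never branch can be recorded by a potential and rounded, while one link that may act as a bridge already allows the weighted problem to express cliques.

\subsection{Open questions}

The main remaining question is whether \emph{unweighted} \LD{U} is FPT, that is, whether one can find a forcing set of size $k$ in FPT time in an arbitrary graph. The potentials of Section~\ref{sec:dictionary} do not exist in that setting. Our hardness proof gives no indication either, since unweighted Directed Multicut is FPT for up to three terminal pairs~\cite{Hatzel}.

We also leave open \Del3 with an unbounded number of colors. A vertex of a graph of type~3 may see many colors, so the branching used for type~5 is not available.

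\begin{thebibliography}{99}

\bibitem{Babenko} M.~A. Babenko. Acyclic bidirected and skew-symmetric graphs: algorithms and structure. In \emph{CSR 2006}.

\bibitem{Balas} E.~Balas. Integer and fractional matchings. \emph{North-Holland Mathematics Studies} 59, 1981.

\bibitem{CLLOR} J.~Chen, Y.~Liu, S.~Lu, B.~O'Sullivan and I.~Razgon. A fixed-parameter algorithm for the directed feedback vertex set problem. \emph{Journal of the ACM} 55(5), 2008.

\bibitem{GJSWY} G.~Gutin, M.~Jones, B.~Sheng, M.~Wahlström and A.~Yeo. Acyclicity in edge-colored graphs. \emph{Discrete Mathematics} 340, 2017. arXiv:1601.01824.

\bibitem{Hatzel} M.~Hatzel, L.~Jaffke, P.~T. Lima, T.~Masařík, M.~Pilipczuk, R.~Sharma and M.~Sorge. Fixed-parameter tractability of Directed Multicut with three terminal pairs parameterized by the size of the cutset: twin-width meets flow-augmentation. In \emph{SODA 2023}.

\bibitem{KKPW1} E.~J. Kim, S.~Kratsch, M.~Pilipczuk and M.~Wahlström. Directed flow-augmentation. In \emph{STOC 2022}.

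\bibitem{KKPW3} E.~J. Kim, S.~Kratsch, M.~Pilipczuk and M.~Wahlström. Flow-augmentation III: complexity dichotomy for Boolean CSPs parameterized by the number of unsatisfied constraints. In \emph{SODA 2023}.

\bibitem{KMPSW} E.~J. Kim, T.~Masařík, M.~Pilipczuk, R.~Sharma and M.~Wahlström. On weighted graph separation problems and flow augmentation. \emph{SIAM Journal on Discrete Mathematics} 38, 2024.

\bibitem{Kotzig} A.~Kotzig. On the theory of finite graphs with a linear factor II (in Slovak). \emph{Matematicko-fyzikálny časopis} 9, 1959.

\bibitem{Nguyen} L.~T.~D. \Nguyen. Unique perfect matchings, forbidden transitions and proof nets for linear logic with Mix. \emph{Logical Methods in Computer Science} 16(1), 2020.

\bibitem{OPW} G.~Osipov, M.~Pilipczuk and M.~Wahlström. Parameterized complexity of MinCSP over the point algebra. In \emph{ESA 2024}.

\bibitem{PW} M.~Pilipczuk and M.~Wahlström. Directed Multicut is W[1]-hard, even for four terminal pairs. \emph{ACM Transactions on Computation Theory} 10(3), 2018.

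\bibitem{RSV} B.~Reed, K.~Smith and A.~Vetta. Finding odd cycle transversals. \emph{Operations Research Letters} 32, 2004.

\bibitem{Retore} C.~Retoré. Handsome proof-nets: perfect matchings and cographs. \emph{Theoretical Computer Science} 294, 2003.

\bibitem{Szeider} S.~Szeider. On theorems equivalent with Kotzig's result on graphs with unique 1-factors. \emph{Ars Combinatoria} 73, 2004.

\bibitem{Yeo} A.~Yeo. A note on alternating cycles in edge-coloured graphs. \emph{Journal of Combinatorial Theory, Series B} 69, 1997.

\end{thebibliography}

\end{document}
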